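# Existence, critical coupling and mass spectrum of radially excited $J=0$ black holes in Einstein-Maxwell-Chern-Simons gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that five-dimensional Einstein-Maxwell-Chern-Simons theory has an infinite sequence of non-static extremal black holes with $J=0$ whenever the coupling $\lambda$ exceeds twice its supergravity value $\lambda=1$. We prove that such black holes exist, with every node number $n$, for $\lambda>17/8$. For $2<\lambda\le 17/8$ a nodeless solution exists, but the node number is bounded. Above $17/8$ the masses approach the extremal Reissner-Nordström mass from below, with a deficit of order $e^{-2\pi n/\sqrt{8\lambda-17}}$. We obtain in closed form the limiting ratio of this deficit to the squared magnetic moment. We also prove that infinitely many non-extremal black holes with smooth spherical horizons carry exactly the global charges of the extremal Reissner-Nordström solution.

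## 1. Introduction

In four dimensions the mass, angular momentum and charge single out one stationary, asymptotically flat, non-degenerate Einstein-Maxwell black hole. In five dimensions the action admits a Chern-Simons (CS) term with a coupling $\lambda$. The general charged rotating solution of this Einstein-Maxwell-Chern-Simons (EMCS) theory is known in closed form only at the supergravity value $\lambda=1$ [1].

At larger coupling the results are numerical. Kunz and Navarro-Lérida found non-static black holes with $J=0$ for $\lambda>2$ [2]. Blázquez-Salcedo, Kunz, Navarro-Lérida and Radu found that the extremal ones form a sequence, labelled by the nodes of the magnetic potential [3–5]. Its members share one near-horizon geometry, and their masses approach the mass $M_{\rm RN}$ of the extremal Reissner-Nordström (RN) solution. Solutions with up to 30 nodes were computed, and Ref. [5] presents an infinite sequence as generic for $\lambda>2$. Later work treats a negative cosmological constant numerically [6] and constructs more general near-horizon geometries [7,8]. To our knowledge there is no existence proof for any member of the sequence, and no formula for the masses.

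In this paper we prove that the sequence exists, and show that the coupling above which it is infinite is $17/8$ rather than $2$. We then derive its asymptotic mass spectrum and deduce an infinite violation of uniqueness. The precise statement opens Section 4.

Several ingredients are known. The effective-potential formalism is that of Ferrara, Gibbons and Kallosh [9], and the potential for general $\lambda$ also appears in Ref. [10]. Nakamura, Ooguri and Park showed that a CS term can violate the Breitenlohner-Freedman bound in an $AdS_2$ throat [11]. Geometric towers caused by such violations are familiar in holography [12]. Nodal sequences were established rigorously in Einstein-Yang-Mills theory [13], and our winding argument is a planar version of Rabinowitz's global bifurcation method [14].

## 2. Theory and Ansatz

### 2.1 Theory

With $16\pi G_5=1$ the action is

$$
\int d^5x\Big[\sqrt{-g}\,\big(R-\tfrac14F_{\mu\nu}F^{\mu\nu}\big)-\frac{\lambda}{12\sqrt3}\,\varepsilon^{\mu\nu\alpha\beta\gamma}A_\mu F_{\nu\alpha}F_{\beta\gamma}\Big].
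$$

We assume $\lambda>2$ throughout. Unless stated otherwise, constants $C$ depend only on $\lambda$.

### 2.2 Ansatz

We use the equal-angular-momenta Ansatz of Ref. [5] with a different radial coordinate $\tau$:

$$
ds_5^2=-N^2dt^2+N^2a^4b^2d\tau^2+a^2\big[d\theta^2+\sin^2\theta\cos^2\theta\,(d\varphi_1-d\varphi_2)^2\big]+b^2(\chi-Wdt)^2,
$$

$$
A=\sqrt3\,(\phi\,dt+p\,\chi),\qquad \chi=\sin^2\theta\,d\varphi_1+\cos^2\theta\,d\varphi_2 .
$$

A prime denotes $d/d\tau$. Put $\rho=Nab$, $\nu=N'/N$ and $\beta=b'/b$. Up to a constant factor, a total derivative and a choice of orientation, the reduced Lagrangian is

$$
\frac{\rho'^2}{\rho^2}+4\rho^2-\nu^2-\nu\beta-\beta^2-N^2b^4-\frac{3p'^2}{4b^2}-3N^2b^2p^2+\frac{3(\phi'+Wp')^2}{4N^2}+\frac{b^2W'^2}{4N^2}+3\lambda p^2\phi' .
$$

The $\tau\tau$ Einstein equation sets the associated energy to zero.

### 2.3 Charges and reduced equations

The equations for $\phi$ and $W$ integrate to

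$$
\phi'+Wp'=2N^2(q-\lambda p^2),\qquad b^2W'=2N^2(j+3qp-\lambda p^3). \tag{1}
$$

The constants $q$ and $j$ are proportional to $Q$ and $J$. We set $j=0$ and take $q>0$. (For $q\le0$ the coefficient corresponding to $G$ in Eq. (4) is positive, and the maximum principle forces $p\equiv0$.) A scaling then gives $q=1$. Define

$$
k=1-\lambda p^2,\qquad g=p(2+k),\qquad V=b^3+3bp^2+\frac{3k^2}{b}+\frac{g^2}{b^3},
$$

$$
G=b^2-2\lambda k+\frac{k(2+k)}{b^2},\qquad H=b^4+b^2p^2-k^2-\frac{g^2}{b^2},
$$

so that $\partial_pV=6pG/b$ and $\partial_bV=3H/b^2$. The remaining equations are

$$
\nu'=N^2\Big(4k^2+\frac{2g^2}{b^2}+2b^2p^2\Big)+\frac{p'^2}{2b^2}, \tag{2}
$$

$$
\beta'=2N^2H-\frac{p'^2}{b^2}, \tag{3}
$$

$$
(p'/b^2)'=4N^2G\,p, \tag{4}
$$

$$
\nu^2+\nu\beta+\beta^2+\frac{3p'^2}{4b^2}-N^2bV=c^2=\frac{\rho'^2}{\rho^2}-4\rho^2, \tag{5}
$$

with $c^2$ constant. At a horizon $\rho\to0$. This requires $c^2\ge0$, and then

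$$
\rho=\frac{c}{2\sinh(c\xi/2)},\qquad \xi=2(\tau_0-\tau), \tag{6}
$$

where $\rho=1/\xi$ if $c=0$. The horizon lies at $\tau=-\infty$ and infinity at $\tau_0$.

The function $a$ has decoupled. We may therefore solve for $(N,b,p)$ first and afterwards choose $\tau_0$ to be the point where $b$ diverges. The symmetry $(\tau,N,c)\to(\tau/\ell,\ell N,\ell c)$ serves to normalize $N\to1$ at infinity. With $r=\xi^{-1/2}$ we write

$$
N^2=1-\frac m{r^2}+\dots,\qquad p=\frac{\mu}{r^2}+\dots
$$

The mass is $M=6\pi^2m$, and $\mu$ measures the magnetic moment. The extremal RN solution is

$$
p=0,\qquad N=\frac1{1+\xi},\qquad b^2=\frac1{1-N},\qquad m=2. \tag{7}
$$

A non-extremal RN solution has horizon radius $b_H>1$ and $m=b_H^2+b_H^{-2}>2$.

### 2.4 Horizons

Regard $z=(p,b)$ as a point of the hyperbolic plane with metric $(dp^2+db^2)/b^2$. Put $e^{2U}=N^2b$ and $ds=e^Ud\tau$. Let a dot denote $d/ds$, and set $\kappa=\dot U$. Equations (2)–(5) become

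$$
\nabla_s\dot z+\kappa\dot z=\tfrac23\,{\rm grad}\,V,\qquad \dot\kappa=V-\kappa^2,\qquad \kappa^2=E+c^2e^{-2U}, \tag{8}
$$

where

$$
E=V-\tfrac34|\dot z|^2,\qquad \dot E=\tfrac32\kappa|\dot z|^2 . \tag{9}
$$

There are two kinds of *horizon solution*.

**Non-extremal ($c>0$).** Each point $z_H$ determines, up to normalization, one solution with $z\to z_H$, $z'\to0$ and $U-c\tau\to$ const as $\tau\to-\infty$. It is obtained by integrating the equations twice from $-\infty$ and applying the contraction principle. It depends continuously on $z_H$, and both $z$ and $U-c\tau$ are analytic in $e^{2c\tau}$. The horizon is therefore smooth and non-degenerate. It lies at finite $s$.

**Extremal ($c=0$).** Now $\kappa=\sqrt E$, and (8) is an autonomous system for $X=(z,\dot z)$. We require $X\to(z_H,0)$ as $s\to-\infty$, where $z_H$ is a critical point of $V$. Then $N\asymp1/|\tau|$ and $a^2b\to V(z_H)/4$. In the coordinates $dv=dt+a^2b\,d\tau$, $dx=N^2a^2b\,d\tau$ and $d\tilde\varphi_i=d\varphi_i+Wa^2b\,d\tau$, the metric extends continuously to a degenerate horizon of area $\pi^2V(z_H)/2$. These are the horizon conditions of Ref. [3]. As there, non-integer powers may occur, and we do not claim higher differentiability at extremal horizons.

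In both cases $\nu$ and $U'$ increase from $c$. Hence $\nu>0$, $\kappa>0$, and $E$ increases from $V(z_H)$.

We call a horizon solution a *black hole* if $b\to\infty$ and $p\to0$ at the end of its maximal interval. Section 4.1 shows that it is then asymptotically flat. It is non-static if $p\not\equiv0$. Its *nodes* are the zeros of $p$ in the exterior. Ref. [3] also counts the zero at infinity, so its label is our $n+1$.

## 3. Attractor points for $\lambda>2$

**Lemma 1.** *The function $V$ has exactly three critical points: the saddle $P_0=(0,1)$, where $V=4$, and two non-degenerate global minima $P_\pm=(\pm p_*,b_*)$, where $V=V_*<4$.*

*Proof.* On $p=0$ we have $V=b^3+3/b\ge4$. The only critical point there is $P_0$, where $\partial_p^2V=6(4-2\lambda)<0$. The functions $k$ and $g$ have no common zero, and $V\ge b^3+6|pk|$. Thus $V$ is proper, and it attains its minimum off the axis.

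For $p\neq0$ put $y=b^2$. The conditions $G=H=0$ read

$$
2\lambda ky=y^2+k(2+k),\qquad \lambda y\,(y^2-k^2)=(1-k)\big[(2+k)^2-y^2\big].
$$

The first excludes $k=0$. If $k<0$, it gives $2\lambda y<2+k<2$. The left side of the second equation is then less than $y^2$, while its right side exceeds $15y^2$. Hence $0<k<1$.

Eliminating $\lambda$ gives $Y^2+2k(2-k)Y=k(2+k)(4-2k-k^2)$ for $Y=y^2$. Its positive root is

$$
Y(k)=2R-2k+k^2,\qquad R=\sqrt{2k+k^2-2k^3}.
$$

The remaining equation becomes

$$
\psi(k):=\frac{kY(k)}{2+k}=\frac1{\lambda^2-1}. \tag{10}
$$

We have

$$
-R^3\,\frac{d^2R}{dk^2}=1+6k^2+2k^3-3k^4\ge1+5k^2 .
$$

Also $R\le1$ for $k\le\frac12$, and $R^3\le(2k)^{3/2}\le4k^2$ for $k\ge\frac12$. So $d^2R/dk^2<-1$, and $Y$ is strictly concave. Since $k/(2+k)$ is concave too, $\ln\psi$ is strictly concave.

Now $\psi(0^+)=0$ and $\psi(1)=\frac13>1/(\lambda^2-1)$. Equation (10) therefore has exactly one root, and it is simple. The eliminations were locally invertible, so the Hessian of $V$ is non-degenerate there. ∎

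Thus $X_0=(P_0,0)$ and $X_\pm=(P_\pm,0)$ are the only equilibria of the extremal system. By (9) and LaSalle's principle, an orbit with $E\ge V_*$ that is bounded in one time direction tends to an equilibrium in that direction.

The points $X_\pm$ are hyperbolic, with two-dimensional unstable manifolds. At $X_0$ we have $\kappa=2$, and the eigenvalues are

$$
2,\ -4\quad(b\text{ direction}),\qquad -1\pm\sqrt{17-8\lambda}\quad(p\text{ direction}). \tag{11}
$$

So $X_0$ is hyperbolic, and its unstable manifold is a curve in $p=\dot p=0$. The branch with $b>1$ is the extremal RN solution. On the other branch $b$ decreases to zero. A non-static extremal black hole must therefore start at $X_+$ or $X_-$. These are exchanged by reversing the rotation, and we always choose $X_+$.

We need one further fact. There are $\epsilon_0,p_0>0$, with $V_*+\epsilon_0<4$, such that on every horizon solution

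$$
E(s_1)\le V_*+\epsilon_0\quad\Longrightarrow\quad V<4\ \text{ and }\ |p|\ge p_0\ \text{ for all } s\le s_1. \tag{12}
$$

Indeed, as long as $V\le4$, Eq. (8) gives $d|\dot z|/ds\le C$. Since $\kappa\ge\sqrt{V_*}$, Eq. (9) then gives $|\dot z|^3\le C(E-V_*)$. For small $\epsilon_0$, continuity keeps $V=E+\frac34|\dot z|^2$ below $(V_*+4)/2$. This confines $z$ to a compact set disjoint from the axis.

## 4. Global solutions for $\lambda>2$

**Theorem.** *Consider black holes of the above Ansatz with $J=0$ and $q=1$. For $\lambda>17/8$ put $\omega=\sqrt{8\lambda-17}$.*

*(a) If $\lambda>17/8$, then for every $n\ge0$ there is a non-static extremal black hole with exactly $n$ nodes. All have the near-horizon geometry $P_+$.*

*(b) If $2<\lambda\le17/8$, there is a nodeless non-static extremal black hole. The node number of all non-static extremal black holes is bounded by a constant depending only on $\lambda$.*

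*(c) If $\lambda>17/8$, there are $c_1,c_2,n_1>0$ such that every extremal black hole with $n\ge n_1$ nodes satisfies*

$$
c_1e^{-2\pi n/\omega}\le1-\frac M{M_{\rm RN}}\le c_2e^{-2\pi n/\omega}. \tag{13}
$$

*Along any sequence of them with $n\to\infty$,*

$$
\frac1{\mu^2}\Big(1-\frac M{M_{\rm RN}}\Big)\longrightarrow\frac{\omega\coth(\pi\omega/2)}{4\pi(\lambda^2-1)} . \tag{14}
$$

*The solutions in (a) can be chosen so that $e^{2\pi n/\omega}(M_{\rm RN}-M_n)$ has a finite positive limit.*

*(d) Let $\lambda>17/8$ and $n\ge n_1$. Every $M$ with $0\le1-M/M_{\rm RN}<c_1e^{-2\pi n/\omega}$ is the mass of a non-static, non-extremal black hole with $n$ nodes.*

### 4.1 Behaviour at infinity

To treat static and non-static solutions together, we consider *pairs*. A pair is a solution of (2)–(5) with a non-zero solution $u$ of

$$
(u'/b^2)'=4N^2Gu, \tag{15}
$$

such that $p$ is a constant multiple of $u$, possibly zero. On a non-extremal horizon solution we take $u\to1$ and $u'\to0$ at the horizon. On a non-static extremal one we take $u=p$. The zeros of $u$ are simple, and

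$$
(uu'/b^2)'=u'^2/b^2+4N^2Gu^2. \tag{16}
$$

Define

$$
Z=b^2+p^2,\qquad D=\frac{Z'}{2b^2}=\beta+\frac{pp'}{b^2},\qquad \Phi=\nu-\frac{pp'}{2b^2}.
$$

Equations (2)–(4) give

$$
D'=2N^2(H+2Gp^2),\qquad \Phi'=4N^2(k+pg/b^2).
$$

In the strip $\lambda p^2\le3$ the functions $k$ and $g$ are bounded and have no common zero. We can therefore fix $b_0<1$ and $Z_1$ such that, in the strip, $H<0$ for $b\le b_0$, and

$$
b^2\ge Z/2,\quad V>4,\quad G>0,\quad D'\ge N^2b^4,\quad |\Phi'|\le D'/2\qquad\text{for } Z\ge Z_1. \tag{17}
$$

Let $K$ be the compact set $\{\lambda p^2\le3,\ b\ge b_0,\ Z\le Z_1\}$.

We call a pair *decaying* if at some $\tau_1$ it has $\lambda p^2\le3$, $Z=Z_1$, $D\ge0$ and $\nu\ge0$, and if $uu'\le0$ for all later $\tau$. This is a closed condition on the data at $\tau_1$. By (16), it implies $uu'<0$ for $\tau\ge\tau_1$.

**Lemma 2.** *A decaying pair ends at a finite $\tau_0$, where $b\to\infty$ and $N$ has a finite limit. Normalize this limit to $1$. Then*

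$$
b^{-2}=\xi+O(\xi^2),\quad \nu=m+O(\xi),\quad u=\mu_u\xi\,(1+O(\xi)),\quad u'=O(\mu_u),
$$

*with $\mu_u\ne0$. The estimates are uniform for bounded data at $\tau_1$, and $m$ and $\mu_u$ depend continuously on the data of decaying pairs.*

*Proof.* First normalize $N(\tau_1)=1$, so that $N\ge1$ afterwards. In this proof constants may depend on a bound for the data.

Since $|p|$ does not increase, the solution stays in the strip. By (17), $D$ and $Z$ increase. By (15), $|p'|/b^2$ does not increase.

From $d(D^2)/dZ=D'/b^2\ge Z/2$ we get $Z'\ge\frac12Z\sqrt{Z^2-Z_1^2}$. Hence the maximal interval ends at a finite $\tau_0$, and

$$
\tau_0-\tau\le C/Z,\qquad \int_{\tau_1}^{\tau_0}b\,d\tau\le C .
$$

Next, $\nu\le\Phi\le C+D/2\le C+\beta/2$, so $N^2\le Cb$. Then $\Phi'=O(b)$ is integrable, and $\Phi$, $\nu$ and $N$ are bounded. If $b$ were bounded, (5) would allow the solution to be continued. So $b\to\infty$.

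Now normalize $N(\tau_0)=1$, so that $N=1+O(b^{-2})$. Equation (5) gives $\beta=b^2+O(1)$, and hence $b^{-2}=\xi+O(\xi^2)$. With $v=-u'/(2b^2)$, Eq. (15) becomes

$$
\xi\,\frac{du}{d\xi}=(1+O(\xi))\,v,\qquad \xi\,\frac{dv}{d\xi}=(1+O(\xi))\,u .
$$

Variation of constants from $\xi=0$ gives a solution with $u,v=\xi(1+O(\xi))$. Every independent solution grows like $1/\xi$ [15]. Our $u$ is bounded, so it is a multiple of the first. Equation (2) now gives $\nu'=O(1)$.

All the constants are uniform. The limits $m=\lim\nu/N$ and $\mu_u=\lim b^2u$ are thus approached uniformly as $Z\to\infty$, which proves continuity. ∎

Equations (1) and (6) now give $a^2,b^2=r^2+O(1)$, $Na^2b\,d\tau=(1+O(r^{-2}))\,dr$ and $W=O(r^{-6})$. The metric is asymptotically flat, with $J=0$.

**Lemma 3.** *A horizon pair has $b\to\infty$ and $u\to0$ if and only if it is decaying. In that case $Z(z_H)<Z_1$, and the solution stays in $K$, with $\lambda p^2<3$, until it crosses $Z=Z_1$ transversally.*

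*Proof.* One direction is Lemma 2. For the other, suppose $b\to\infty$ and $u\to0$.

Where $\lambda p^2\ge3$ we have $k\le-2$ and $G>0$. By (16), $p^2$ cannot attain its maximum there, even at the horizon. So $\lambda p^2<3$. In the same way, (3) prevents $b$ from attaining a minimum with $b\le b_0$.

If $Z(z_H)\ge Z_1$, then $D$ and $uu'/b^2$ increase from zero for all time, which contradicts $u\to0$. So $Z$ reaches $Z_1$ at a first time $\tau_1$. There $D>0$, since $D=0$ and $D'>0$ would make $\tau_1$ a minimum of $Z$. Afterwards $Z$ and $uu'/b^2$ increase, so $u\to0$ requires $uu'<0$. ∎

### 4.2 The magnetic mode of the static solution

On the background (7), Eq. (15) reads

$$
(h\,u_N)_N=Gu,\qquad h=N^2(1-N),\qquad G=\frac1{1-N}-2\lambda+3(1-N). \tag{18}
$$

Put $\delta=\frac12\sqrt{17-8\lambda}$. The equation is Fuchsian, with exponents $-\frac12\pm\delta$ at $N=0$, $\pm1$ at $N=1$, and $-1,3$ at $N=\infty$. Its decaying solution with $\mu_u=1$ is therefore

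$$
u_0=(1-N)\,N^{\delta-1/2}\;{}_2F_1\big(\delta-\tfrac12,\ \delta+\tfrac72;\ 3;\ 1-N\big).
$$

**Lemma 4.** *Let $n_0$ be the number of zeros of $u_0$ in $0<N<1$. Then $n_0=1$ for $2<\lambda\le17/8$, and $n_0=\infty$ for $\lambda>17/8$. In the second case*

$$
I:=\int_0^1\Big[2h\,(u_0)_N^2+\Big(\frac2{1-N}-8\lambda+18(1-N)\Big)u_0^2\Big]\,d(N^2)=-\frac{2\omega\coth(\pi\omega/2)}{\pi(\lambda^2-1)} .
$$

*Proof.* For $0\le\delta<\frac12$, every coefficient of the hypergeometric series after the first is negative. The series diverges at argument $1$, because the parameter excess is $-2\delta\le0$. So it decreases from $1$ to $-\infty$ and has one zero.

For $\delta=i\omega/2$, Gauss's connection formula gives

$$
u_0=\varepsilon N^{-1/2}\big[\cos(\tfrac\omega2\ln N+{\rm const})+O(N)\big]\qquad(N\to0),
$$

$$
\varepsilon^2=\frac{16\,|\Gamma(i\omega)|^2}{|\Gamma(\delta-\frac12)\Gamma(\delta+\frac72)|^2}=\frac{2\coth(\pi\omega/2)}{\pi\omega(\lambda^2-1)} .
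$$

Thus $n_0=\infty$. By (18), the integrand of $I$ equals $4\,d\Psi$, where

$$
\Psi=\frac{h^2u_N^2-hGu^2}{N}+h\,u\,u_N,\qquad u=u_0 .
$$

We have $\Psi(1)=0$ and

$$
\Psi(0^+)=\lim_{N\to0}N\big[(Nu_N+\tfrac12u)^2+\tfrac14\omega^2u^2\big]=\tfrac14\omega^2\varepsilon^2 .
$$

Hence $I=-\omega^2\varepsilon^2$. ∎

### 4.3 Radially excited solutions

We obtain the extremal black holes as limits of non-extremal ones. Let $\mathcal A_n$ be the set of $z_H$ in the half-plane $p_H\ge0$ whose non-extremal pair is decaying, with $u$ having exactly $n$ zeros. Its points with $p_H>0$ are non-static black holes with $n$ nodes. Its points on the axis are non-extremal RN black holes with a zero mode. Note that $P_+\notin\mathcal A_n$, since $z$ is constant on that solution.

**Lemma 5.** *Let $n<n_0$. Every sequence $z_i\in\mathcal A_n$ has a subsequence of one of two types:*

1. *It converges to a point of $\mathcal A_n$.*
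2. *It converges to $P_+$, and the solutions converge to an extremal black hole with $n$ nodes.*

*In both cases the masses converge to the mass of the limit.*

*Proof.* By Lemma 3 we may assume $z_i\to z_\infty\in K$. Let $T_i$ be the $s$-time from the horizon to $Z=Z_1$. We may also assume $T_i\to T\in[0,\infty]$.

If $T=0$, then $Z(z_\infty)=Z_1$, and the limiting pair has $uu'>0$ shortly after the horizon. The same then holds for the $i$-th pair at a time later than $T_i$, which is impossible.

If $0<T<\infty$, the limiting pair is decaying. Its zeros are simple, and none lies at the horizon or at $Z=Z_1$. So it has $n$ zeros, and $z_\infty\in\mathcal A_n$.

Let $T=\infty$. Put $s=0$ at the crossing, and normalize $(u_i,\dot u_i)$ to unit length there. In $K$ the speed $|\dot z|$ is bounded, because $E>0$. From one unit of time after the horizon, $\kappa$ is bounded too, because $\dot\kappa\le C-\kappa^2$. A subsequence therefore converges to a decaying pair that lies in $K$ for all $s\le0$.

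The quantity $\kappa^2-E=c^2e^{-2U}$ decays at the rate $2\kappa\ge2\sqrt{V_*}$. Hence the limit has $c=0$, and it tends to an equilibrium as $s\to-\infty$. If this were $X_0$, the limit would be extremal RN with $u\propto u_0$. Then $u_i$ would have more than $n$ zeros for large $i$, which is false. So the equilibrium is $X_\pm$.

Choose $s_1$ with $E(s_1)<V_*+\epsilon_0$. By (12), for large $i$ the function $p_i$ is positive from the horizon up to $s_1$. Thus the limit starts at $X_+$ and has exactly $n$ nodes. Moreover $V(z_i)\le E_i(s)$ for each fixed $s$, so $V(z_i)\to V_*$ and $z_i\to P_+$.

The masses converge by Lemma 2. ∎

**Lemma 6.** *Let $n<n_0$. No compact, relatively open subset of $\mathcal A_n$ contains all the points of $\mathcal A_n$ on the axis.*

*Proof.* Let $\mathcal O_n$ consist of the $z_H$ in the half-plane with the following properties:

- $Z(z_H)<Z_1$, and the solution reaches $Z=Z_1$ without leaving $\lambda p^2<3$.
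- At that moment $u$ has had $n$ zeros, and $uu'<0$.

The crossing is transversal, as in Lemma 3. So $\mathcal O_n$ is open, and it contains $\mathcal A_n$.

Follow a pair in $\mathcal O_n$ beyond the crossing. If $uu'$ never vanishes, the point lies in $\mathcal A_n$. Otherwise either $u$ or $u'$ vanishes first, and it does so transversally by (16). These alternatives define disjoint open sets $\mathcal O_n^+$ and $\mathcal O_n^-$, whose union is $\mathcal O_n\setminus\mathcal A_n$.

On the axis, for $b_H>1$, put $\sigma=+1$ if $u$ has more than $n$ zeros and $\sigma=-1$ otherwise. In the region $Z\ge Z_1$ the function $u$ has at most one zero, and it has none once $uu'>0$. Therefore $\sigma=\pm1$ on the axis points of $\mathcal O_n^\pm$, and $\sigma=-1$ for $b_H^2\ge Z_1$.

The function $\sigma$ is locally constant off $\mathcal A_n$. The condition $\sigma=+1$ is open. If $\sigma=-1$ and $uu'$ becomes positive in $Z\ge Z_1$, nearby pairs have the same number of zeros. In the remaining case the pair is decaying with fewer than $n$ zeros, and nearby pairs gain at most one.

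Next we show that $\sigma=+1$ near $b_H=1$. Let $\tilde u$ be the solution of (15) on the RN background that vanishes at infinity. As $b_H\downarrow1$ it converges, after normalization, to $u_0$. So it has at least $n+1$ zeros. If $u\propto\tilde u$ we are done. Otherwise $\tilde u/u$ is strictly monotone wherever $u\ne0$, and it tends to zero at infinity. Then $u$ vanishes between consecutive zeros of $\tilde u$ and again after the last one. This gives at least $n+1$ zeros.

Suppose now that $B$ is a subset of the kind excluded in the statement. Choose $\eta>0$ so small that the closed $\eta$-neighbourhood of $B$ lies in $\mathcal O_n$ and meets $\mathcal A_n$ only in $B$. In this neighbourhood define

$$
f=1\ \text{ on } B,\qquad f=\exp\big(\pm i\pi\,{\rm dist}(z_H,B)/\eta\big)\ \text{ on }\mathcal O_n^\pm,
$$

and put $f=-1$ elsewhere. Then $f$ is a continuous map from the half-plane to the circle. Its winding number along the boundary of any rectangle is therefore zero.

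Take a rectangle that contains the neighbourhood and has one side on the axis. On the other three sides $f=-1$. On the axis $f=-1$ for $b_H\le1$, since these solutions never reach $Z_1$. For $b_H>1$ the function

$$
\pi\sigma\min\{{\rm dist}(z_H,B)/\eta,\ 1\}
$$

is a continuous argument of $f$. (If $B$ is empty, read the distance as infinite.) It runs from $\pi$ to $-\pi$, so the winding number is $\pm1$. This is a contradiction. ∎

Taking $B=\mathcal A_n$ in Lemma 6 shows that $\mathcal A_n$ is not compact, and in particular not empty. The second alternative of Lemma 5 must therefore occur. This gives an extremal black hole with $n$ nodes for every $n<n_0$. Part (a) and the existence claim in (b) follow.

### 4.4 The critical coupling

Consider any non-static extremal black hole. Put $s=0$ where $E=V_*+\epsilon_0$, and $s=T$ where $Z=Z_1$. By (12) and Lemma 3, all nodes lie in $(0,T)$.

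On this interval $X$ stays in the compact set $\{z\in K,\ E\ge V_*+\epsilon_0\}$, whose only equilibrium is $X_0$. A complete orbit in this set tends to $X_0$ in both directions, so by (9) it equals $X_0$. By compactness, for every neighbourhood of $X_0$ there is then an $L$, independent of the solution, such that $X(s)$ lies in that neighbourhood for $L\le s\le T-L$.

The standard estimate for orbit segments near a hyperbolic equilibrium now gives a $\gamma>0$ with

$$
d(s):=|X(s)-X_0|\le C\big(e^{-\gamma s}+e^{-\gamma(T-s)}\big),\qquad 0\le s\le T. \tag{19}
$$

In the variable $s$, Eq. (4) is

$$
\ddot p+(\kappa-2\dot b/b)\,\dot p-4bG\,p=0. \tag{20}
$$

Its coefficients are smooth functions of $X$, equal to $2$ and $8\lambda-16$ at $X_0$. Multiplying $p$ by a positive integrating factor brings it to the form

$$
\ddot w+\mathcal Q\,w=0,\qquad \mathcal Q=8\lambda-17+O(d).
$$

Let $\lambda\le17/8$, so that the positive part of $\mathcal Q$ obeys $\mathcal Q_+\le Cd$. Suppose $w>0$ between two consecutive zeros $s_1<s_2$. Then $w\le(s-s_1)\max\dot w$ and $\max\dot w\le\int\mathcal Q_+w\,ds$. Hence

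$$
\int_{s_1}^{s_2}(s-s_1)\,\mathcal Q_+\,ds\ge1 .
$$

By (19), for a large fixed $L$ this cannot happen inside $[L,T/2]$. By reflection it cannot happen inside $[T/2,T-L]$. Each of these intervals thus contains at most one node. The rest of $[0,T]$ has length at most $2L$ and bounded $\mathcal Q$, so it contains boundedly many nodes. This proves (b).

### 4.5 Mass spectrum

Now let $\lambda>17/8$, and put $\zeta=p-i(\dot p+p)/\omega$. Equation (20) is linear in $(p,\dot p)$, so

$$
\dot\zeta/\zeta=-1+i\omega+\mathcal R(s),\qquad |\mathcal R|\le Cd. \tag{21}
$$

By (19), $\int_0^T|\mathcal R|\,ds\le C$. By (12), $|\zeta(0)|\asymp1$ and $|\arg\zeta(0)|<\pi/2$. At a node, $\arg\zeta$ crosses $\pi/2$ modulo $\pi$ with derivative $\omega>0$. Therefore

$$
|\arg\zeta(T)-n\pi|<\frac\pi2,\qquad \omega T=n\pi+O(1),\qquad |\zeta(s)|\asymp e^{-s}. \tag{22}
$$

**The mass deficit.** Take any sequence with $n\to\infty$. Then $T\to\infty$. By (19), $X(T+\cdot)$ converges to the unstable branch of $X_0$ that reaches $Z_1$, which is extremal RN. Any limit of $p/|\zeta(T)|$ is a decaying solution of (18). By Lemma 2, $|\mu|/|\zeta(T)|$ therefore tends to a positive constant, and $p/\mu\to u_0$ in $C^1$ on compact sets. In particular

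$$
|\mu|\asymp e^{-T}\asymp e^{-\pi n/\omega}. \tag{23}
$$

The function $\nu$ runs from $0$ at the horizon to $m$ at infinity, and $d(\nu^2)=N^{-2}\nu'\,d(N^2)$. Equation (2) thus gives the exact formula

$$
m^2-4=\int_0^1\Big[4(k^2-1)+\frac{2g^2}{b^2}+2b^2p^2+\frac{p'^2}{2N^2b^2}\Big]\,d(N^2). \tag{24}
$$

After division by $\mu^2$, the integrand converges pointwise to that of $I$. We check domination in three regions.

- For $s\ge T$ the bracket is $O(\mu^2)$, by Lemma 2.
- For $0\le s\le T$ the bracket is $O(|\zeta|^2)=O(\mu^2e^{2(T-s)})$. Since $\kappa=2+O(d)$, both $N^2$ and $d(N^2)/ds$ are $O(e^{-4(T-s)})$. The $s$-integrand is thus at most $C\mu^2e^{-2(T-s)}$.
- For $s\le0$ the bracket is bounded, and the contribution is $O(e^{-4T})=o(\mu^2)$.

Hence $(m^2-4)/\mu^2\to I$, that is, $(1-m/2)/\mu^2\to-I/8$. By Lemma 4 this is (14). The sequence was arbitrary, so (23) gives (13).

**A sequence with an exact limit.** Parametrize the orbits leaving $X_+$ by an angle $\alpha$. The solutions of (a) accumulate at some $\alpha_\infty$. That orbit stays in $K$ forever, so it tends to $X_0$. By the maximum arguments of Lemma 3, it touches neither $\lambda p^2=3$ nor $Z=Z_1$.

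The local stable manifold of $X_0$ is a hypersurface. Orbits close to it on one side leave along extremal RN and cross $Z=Z_1$ transversally inside the strip. We call this the upper side. Orbits on the other side follow the second unstable branch to $b<b_0$.

At a fixed late time, the black holes with $\alpha$ near $\alpha_\infty$ must therefore lie on the upper side. Start from one of them and move $\alpha$ towards $\alpha_\infty$. Let $\hat\alpha$ be the first value whose orbit lies on the stable manifold. On a one-sided neighbourhood of $\hat\alpha$, every orbit then reaches $Z=Z_1$, at a time $T(\alpha)$ that is continuous in $\alpha$.

Let $\vartheta(\alpha)$ be the value at $T(\alpha)$ of $\arg(p-i\dot p)$, continued from $0$ at the horizon. It is continuous. It tends to infinity as $\alpha\to\hat\alpha$, because the orbit $\hat\alpha$ spirals into $X_0$.

For every large $n$ there is thus an arc on which $\vartheta$ runs from $n\pi$ to $n\pi+\pi/2$, lying strictly between these values in the interior. Interior orbits arrive at $Z_1$ with $n$ nodes and $p\dot p<0$. Near one end of the arc $\dot p$ subsequently vanishes first, and near the other end $p$ does. Both conditions are open. By connectedness, some interior orbit $\alpha_n$ is decaying, and so is a black hole with $n$ nodes. Since $\vartheta(\alpha_n)\to\infty$, we have $\alpha_n\to\hat\alpha$.

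For this sequence, split $\int_0^T\mathcal R\,ds$ at $T/2$. By (19) and dominated convergence, the first part tends to the integral along the orbit $\hat\alpha$. The second tends to the integral along extremal RN, with $u_0$ in place of $p$. Therefore

$$
\ln\zeta(T)-(-1+i\omega)T
$$

converges. Since $p/\mu\to u_0$, the difference $\arg\zeta(T)-n\pi$ converges as well. It follows that $T-n\pi/\omega$ converges, and that $|\mu|\,e^{\pi n/\omega}$ has a positive limit. With (14), this completes the proof of (c).

Along this sequence

$$
\frac{M_{\rm RN}-M_{n+1}}{M_{\rm RN}-M_n}\longrightarrow\exp\Big(-\frac{2\pi}{\sqrt{8\lambda-17}}\Big).
$$

For $\lambda=5$, the value used in Refs. [3–5], the ratio is $e^{-2\pi/\sqrt{23}}\approx0.27$.

### 4.6 Infinite non-uniqueness

Let $n\ge n_1$ and $0\le1-m_0/2<c_1e^{-2\pi n/\omega}$. Suppose that no point of $\mathcal A_n$ has $m=m_0$, and put

$$
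B=\{z_H\in\mathcal A_n:\ m>m_0\}.
$$

By Lemma 5 the mass is continuous on $\mathcal A_n$, so $B$ is relatively open. It contains all the axis points of $\mathcal A_n$, because these have $m>2$.

A sequence in $B$ cannot converge to an extremal black hole with $n$ nodes, since by (13) these have $m<m_0$. By Lemma 5, it therefore has a subsequence converging to a point of $\mathcal A_n$ with $m\ge m_0$. By our assumption this point lies in $B$. So $B$ is compact, which contradicts Lemma 6.

Some point of $\mathcal A_n$ therefore has $m=m_0$. It lies off the axis, because $m_0\le2$. This proves (d) and completes the proof of the theorem. ∎

The choice $m_0=2$ is allowed for every $n\ge n_1$. For each $\lambda>17/8$ there are thus **infinitely many distinct black holes with smooth, non-degenerate, spherical horizons and the same $M$, $J$ and $Q$**, namely those of the extremal RN solution. This differs from the continuum of extremal solutions at $\lambda=2$ suggested numerically in Ref. [2].

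Parts (c) and (d) also show that an extremal black hole with $n$ nodes shares its global charges with at least $n-C$ non-extremal ones. This establishes at $J=0$, with unbounded multiplicity, the non-uniqueness between extremal and non-extremal solutions observed in Refs. [3–5].

We have not shown that the extremal solution with a given $n$ is unique, that the masses increase at small $n$, or whether extremal solutions with nodes exist for $2<\lambda\le17/8$. The branches with $J\neq0$ are not treated here.
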